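\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\O{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\De{\Delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\om{\omega}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\ul{\underline}
\def\ol{\overline}
\def\Wa{W_{\rm aff}}
\newcommand{\Sol}[1]{Sol(\mathbf{Q#1})}

\begin{document}

\title{A short proof of the Kapovich--Leeb--Millson theorem on triangles
in symmetric spaces and buildings}
\author{Claude}
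\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapovich, Leeb and Millson compared four problems about a reductive group:
eigenvalues of a sum, singular values of a product, invariant factors of a
product, and decomposition of tensor products. We give a short proof of all
five parts of their main theorem, including the statements which they import
from two companion papers. A single quadratic inequality, familiar in convex
optimization, relates triangles to semistable configurations in both
directions, for symmetric spaces and buildings alike. We also correct their
example for the root system $G_2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between the following four algebra
problems.

Let $\ul G$ be a connected split reductive group over $\Q$, let $\F$ be $\R$
or $\C$, and let $\K$ be a complete discretely valued field with valuation
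ring $\O$ and uniformizer $\pi$.\footnote{For split groups completeness is no
restriction, since completion does not change $\ul G(\K)/\ul G(\O)$.}
Write $L$ for the cocharacter lattice and $\De$ for the closed Weyl chamber in
$E=L\otimes\R$. Each problem asks for the triples
$\tau=(\tau_1,\tau_2,\tau_3)$ with a certain property.

\begin{itemize}
\item {\bf Q1. Eigenvalues of a sum.} Here $K$ is a maximal compact subgroup of
$G=\ul G(\F)$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\p$, and
$\tau_i\in\De=\p/Ad(K)$. Do the three orbits contain elements with sum $0$?

\item {\bf Q2. Singular values of a product.} Here $G$ and $K$ are as before and
$\tau_i\in\De=K\backslash G/K$. Do the three double cosets contain elements with
product $1$?

\item {\bf Q3. Invariant factors of a product.} This is the same question for
$G=\ul G(\K)$, $K=\ul G(\O)$ and $\tau_i\in\De\cap L=K\backslash G/K$.

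\item {\bf Q4. Decomposing tensor products.} Here the $\tau_i\in\De\cap L$ are
highest weights for the complex dual group $G^\vee$. Does
$V_{\tau_1}\otimes V_{\tau_2}\otimes V_{\tau_3}$ contain a nonzero invariant
vector?
\end{itemize}

\begin{notation}
$\Sol i$ is the set of triples for which the answer to {\bf Qi} is positive.
Let $R$ be the root system of $\ul G$, let $Q^\vee$ be the coroot lattice, and
put
$$\La=\{\tau\in L^3:\tau_1+\tau_2+\tau_3\in Q^\vee\}.$$
The saturation factor $k_R$ is the least common multiple of the coefficients
with which the simple roots occur in the highest roots of the components of $R$.
\end{notation}

Problems {\bf Q1}, {\bf Q2} make sense for any connected reductive group over
$\R$, and {\bf Q3} for any connected reductive group over $\K$; see
section~\ref{dictionary}. We prove the main theorem of \cite{KLM3}:

\begin{mainthm}[Kapovich, Leeb, Millson]\label{main}
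\hfill
\begin{enumerate}
\item $\Sol1=\Sol2\supset\Sol3\supset\Sol4$.
\item $\Sol2\cap k_R\La\subset\Sol3\subset\Sol2\cap\La$.
\item If $R$ is $B_2=C_2$ or $G_2$, then $\Sol2\cap\La\ne\Sol3$ and
$\Sol3\ne\Sol4$.
\item For $\ul G$ split or not, $\Sol1$ is determined by the finite Weyl group
acting on $E$. It is a convex polyhedral cone in $\De^3$, defined by the
inequalities of Theorem~\ref{poly}.
\item For $\ul G$ split or not, $\Sol3$ is determined by the affine Weyl group:
it is the intersection of $L^3$ with a set depending only on the action of that
group on $E$.
\end{enumerate}
\end{mainthm}

\begin{rem}
The equality in Part 1 is Thompson's conjecture. Other proofs are due to
Klyachko \cite{Kl2} for $GL(m)$ and some other classical groups, to Alekseev,
Meinrenken and Woodward \cite{AMW} for complex groups, and to Evens and Lu
\cite{EL} in general. The inequalities in Part 4 go back to
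\cite{Kl1,Be,BS,KLM1}. The inclusion $\Sol4\subset\Sol3$ was proved in
\cite{KLM3} with Kazhdan--Lusztig polynomials, by Haines \cite{Ha} with the
geometric Satake correspondence, and by Kapovich and Millson \cite{KM} with the
path model. It also follows from the work of C.~Schwer \cite{Sch} on
Hall--Littlewood polynomials.
\end{rem}

Problems {\bf Q2} and {\bf Q3} concern triangles with prescribed vector-valued
side lengths. We keep the plan of \cite{KLM1,KLM2,KLM3}: prolong the sides of a
triangle to get a semistable configuration at infinity, and recover triangles
from a $1$-Lipschitz map $\Phi$ attached to the configuration. The hard step
in those papers is to find a fixed point of $\Phi$. It is carried out for
``nice'' semistable configurations in symmetric spaces \cite{KLM1}, and
separately for buildings with one vertex \cite{KLM2}; Balser \cite{Bal} treats
all Euclidean buildings by means of ultralimits.

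The main simplification here is that this step is unnecessary. The sets of side
lengths are closed, so almost fixed points suffice. These are supplied by one
inequality (Lemma~\ref{key}), valid in every CAT(0) space, which also proves that
triangles give semistable configurations. The inequality is the basic estimate
for incremental proximal and subgradient methods \cite{NB,Bac}. Such methods were
developed for Busemann functions in \cite{GLLN} and connected with Horn's problem
in \cite{CK}. We have not seen the estimate used to compare the problems above.

There are two further changes. Triangles are moved from one building to another
along a single gallery, in place of the double induction through links in
\cite{KLM2}; the folded galleries which occur are those of \cite{De,GL}, and
compare \cite{KM,Sch}. And the first assertion of Part 3 is proved for both root
systems at once by the law of cosines, with no enumeration of folded paths. For
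$G_2$ a different triple from the one in \cite{KLM3} is needed, see
Remark~\ref{correction}.

The remaining steps are condensed forms of known arguments, and are credited
where they occur. No result of \cite{KLM1,KLM2,KLM3} is assumed. We use textbook
facts about Lie groups, symmetric spaces and buildings, and Macdonald's formula
for the Satake transform of a single double coset.

\medskip
Section~\ref{geometry} recalls the background and restates the problems in terms
of triangles. Part 5 is proved in section~\ref{folding}, Part 4 and the first two
relations of Part 1 in section~\ref{stability}, and Part 2 in
section~\ref{saturation}. Section~\ref{comparison} contains the last inclusion of
Part 1 and the examples for Part 3.

\section{The algebra problems and the existence of triangles}\label{geometry}

The material of this section is standard; see \cite[Ch.~II.8--10]{BH},
\cite[Ch.~4, 5, 11]{AB}, \cite{KL} and \cite{Ti}.

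\subsection{Coxeter groups}

Fix an inner product on $E$ invariant under the finite Weyl group $W$, and let
$E_0$ be the subspace fixed by $W$. Put
$$\Wa=W\ltimes Q^\vee,\qquad
P^\vee=\{v\in E:\al(v)\in\Z\text{ for all }\al\in R\}.$$
The walls of $\Wa$ are the hyperplanes $\al=n$, with $\al\in R$ and $n\in\Z$.
They are permuted by $W\ltimes P^\vee$. Taking the translation part gives a
homomorphism $W\ltimes P^\vee\to P^\vee/Q^\vee$ with kernel $\Wa$.

Below, $\Ga$ denotes $W$, $\Wa$, or a conjugate of $\Wa$ by a homothety. Its walls
divide $E$ into closed {\em alcoves}, which for $\Ga=W$ are the Weyl chambers.
Each alcove meets each $\Ga$-orbit exactly once. Faces of codimension one are
called {\em panels}. The stabilizer of a point is generated by the reflections in
the walls through it, so it fixes pointwise the smallest face containing the
point.

For irreducible $R$ spanning $E^*$, with highest root $\sum m_j\al_j$, the
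vertices of the fundamental alcove of $\Wa$ are $0$ and the fundamental coweights
divided by the $m_j$. Hence, for any $R$,
\begin{equation}\label{vertex}
\text{every face of an alcove of $\Wa$ contains a point $v$ with }k_Rv\in P^\vee.
\end{equation}

\subsection{Symmetric spaces and buildings}

A {\em building of type $\Ga$} will always be thick: every panel lies in at least
three alcoves. We regard it as a complete CAT(0) space $X$ with its maximal atlas
of isometric {\em charts} $\phi:E\to X$. Their images are the apartments. Any two
alcoves lie in an apartment, and coordinate changes are restrictions of elements
of $\Ga$. We call $(a,b)\in E^2$ a {\em model} of the pair $(\phi(a),\phi(b))$.
The models of a given pair form one $\Ga$-orbit. We need two basic facts.

\begin{itemize}
\item[(B1)] {\em Retractions.} Given alcoves $C\subset X$ and $A\subset E$, there
is a unique map $r:X\to E$ such that $r\circ\phi=id$ for all charts with
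$\phi(A)=C$. Let $F$ be a panel of $X$ and $H$ the wall containing $r(F)$. Of the
alcoves containing $F$, exactly one (the nearest to $C$) is sent to the same side
of $H$ as $A$.

\item[(B2)] {\em Galleries of reduced type lie in apartments.} Let
$B_0,\dots,B_n$ be a minimal gallery of alcoves in $E$. Suppose that a map
$\bigcup B_j\to X$ agrees with some chart on each $B_j$, and sends consecutive
alcoves to distinct alcoves. Then it extends to a chart.
\end{itemize}

For $G=\ul G(\F)$ let $S=G/K$ be the symmetric space, with base point $o$. Here
$E$ is a maximal abelian subspace of $\p=T_oS$, and $W$ is the restricted Weyl
group. The charts are the maps $v\mapsto g\exp(v)o$, $g\in G$, and we choose the
invariant metric so that they are isometric.

Let $Z$ be $S$ or a building. The {\em $\De$-length} $\si(\phi(a),\phi(b))$ is the
point of $\De$ in the $W$-orbit of $b-a$. The map $\si:Z\times Z\to\De$ is well
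defined and $1$-Lipschitz in each variable. The {\em side lengths} of a triangle
$(x_1,x_2,x_3)$ are $\tau_i=\si(x_i,x_{i+1})$, $i\in\Z/3$. Let
$D(Z)\subset\De^3$ be the set of side lengths of triangles in $Z$.

\subsection{The cone at infinity}

Let $Z_\infty$ be the set of geodesic rays $[0,\infty)\to Z$ of constant speed
$\ge0$, where two rays are identified if they stay a bounded distance apart.
For $\xi\in Z_\infty$ write $|\xi|$ for the speed and $\xi_x$ for the
representative starting at $x$. The map $x\mapsto\xi_x(1)$ is $1$-Lipschitz. The
vector $\si(x,\xi_x(1))$ does not depend on $x$ and is called the {\em type} of
$\xi$. With the metric
\begin{equation}\label{metric}
d(\xi,\eta)=\sup_{t>0}\ d(\xi_x(t),\eta_x(t))/t,
\end{equation}
$Z_\infty$ is the Euclidean cone over the Tits boundary. It is a building of type
$W$, whose charts are the maps $v\mapsto[t\mapsto\phi(tv)]$. Let $\<\xi,\eta\>$ be
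the inner product computed in any chart containing $\xi$ and $\eta$.

The {\em Busemann function} $b_\xi$ is defined up to a constant by
\begin{equation}\label{buse}
b_\xi(p)-b_\xi(x)=\lim_{t\to\infty}\frac{d(p,\xi_x(t))^2-t^2|\xi|^2}{2t}.
\end{equation}
This is $|\xi|$ times the usual one. It is convex and $|\xi|$-Lipschitz, and
\begin{equation}\label{slope}
\lim_{t\to\infty}b_\xi(\eta_x(t))/t=-\<\xi,\eta\>.
\end{equation}
On $S$ it is differentiable, with gradient $-\xi_x'(0)$ at $x$. If $Z$ is a
building of type $W$, with tip $o=\phi(0)$, then $\eta\mapsto\eta_o(1)$ identifies
$Z_\infty$ with $Z$, and $b_\xi=-\<\xi,\cdot\>$.

\subsection{Problems Q2 and Q3 as problems about triangles}\label{dictionary}

If $g_1g_2g_3=1$, then $(o,g_1o,g_1g_2o)$ is a triangle whose side lengths are the
double cosets of the $g_i$. Conversely, a triangle $(h_1o,h_2o,h_3o)$ gives the
elements $g_i=h_i^{-1}h_{i+1}$ with product $1$. Thus $\Sol2=D(S)$. This set is
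closed, because $S$ is homogeneous and its closed balls are compact.

Now let $\ul G$ be any connected reductive group over $\K$. The group
$G=\ul G(\K)$ acts on its extended Bruhat--Tits building $X$, preserving $\si$.
This building has type $\Wa$ for a reduced root system $R$, and $K$ is the
stabilizer of a special vertex $o=\phi_0(0)$. There is a $W$-invariant lattice
$Q^\vee\subset L\subset P^\vee$ such that $Go$ is the union of the sets $\phi(L)$
over all charts, and $g\mapsto\si(o,go)$ identifies $K\backslash G/K$ with
$\De\cap L$; see \cite[\S\S1--3]{Ti}. In the split case $R$, $K$, $L$ are those of
the Introduction, and we choose signs so that $\la$ corresponds to $K\la(\pi)K$.

As before, $\Sol3$ consists of the side lengths of triangles with vertices in
$Go$. Let $D^0(X)$ be the set of side lengths of triangles whose first vertex is
the image of $0$ under some chart. Then
\begin{equation}\label{q3}
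\Sol3=D^0(X)\cap L^3.
\end{equation}

\section{Folding and unfolding triangles in buildings}\label{folding}

The following is the transfer theorem of \cite{KLM2}, in the generality we need.

\begin{thm}\label{transfer}
Let $X$, $X'$ be buildings of types $\Ga\subset\Ga'$. For every triangle in $X$
there is a triangle in $X'$ such that each model of a side of the first is a model
of the corresponding side of the second.
\end{thm}

\begin{proof}
Let $(x,y,z)$ be the triangle. Choose a retraction $r:X\to E$ as in (B1), with
$x\in C$. Choose a $\Ga'$-alcove $A'$ with $r(x)\in A'\subset A$, an alcove
$C'\subset X'$, and the corresponding retraction $r':X'\to E$. Let $x'\in C'$ be
the point with $r'(x')=r(x)$. Write $(y,z)=(\phi(b),\phi(c))$ for a chart $\phi$,
and put $\psi=r\circ\phi$.

It suffices to find a chart $\phi'$ of $X'$ such that $r'\circ\phi'=\psi$ at $b$
and at $c$. Indeed, the sides of both $(x,y,z)$ and $(x',\phi'(b),\phi'(c))$ then
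have the models $(r(x),r(y))$, $(b,c)$ and $(r(z),r(x))$.

Take a minimal gallery $B_0,\dots,B_n$ of $\Ga'$-alcoves with $b\in B_0$ and
$c\in B_n$. On each $\Ga$-alcove $\psi$ agrees with an element of $\Ga$, so each
$\psi(B_j)$ is a $\Ga'$-alcove. We lift these alcoves through $r'$ to alcoves
$D_j\subset X'$. The lift $D_0$ is arbitrary. Given $D_{j-1}$, let $F$ be its
panel over $\psi(B_{j-1}\cap B_j)$. We claim that $\psi(B_j)$ has a lift
$D_j\ne D_{j-1}$ containing $F$.

If $\psi(B_j)\ne\psi(B_{j-1})$, this is immediate from (B1). Otherwise $B_{j-1}$
and $B_j$ lie in two distinct adjacent $\Ga$-alcoves, whose images under $\phi$
are identified by $r$. By (B1) for $X$, the wall containing $r'(F)$ separates
$\psi(B_j)$ from $A$, and hence from $A'$. By (B1) for $X'$, all but one of the
alcoves containing $F$ are lifts of $\psi(B_j)$. Since $X'$ is thick, one of these
lifts differs from $D_{j-1}$.

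The maps $(r'|_{D_j})^{-1}\circ\psi:B_j\to D_j$ are restrictions of charts, and
consecutive ones agree on their common panel. So $D_0,\dots,D_n$ is a gallery of
the same reduced type as $B_0,\dots,B_n$, and (B2) provides $\phi'$.
\end{proof}

Taking $\Ga=\Ga'=\Wa$, we see that $D^0(X)$ depends only on $\Wa$. By (\ref{q3}),
this proves Part 5 of the Main Theorem. Taking $\Ga=\Ga'=W$, we see that all
buildings of type $W$ have the same set of side lengths. We denote it by $D_W$.

Next we parametrize triangles. Fix an alcove $A\subset E$ containing $0$. Given
alcoves $C_1,C_2,C_3$ of $X$, choose charts $\phi_i$ and elements $w_i\in\Ga$ with
$\phi_i(A)=C_i$ and $\phi_i(w_iA)=C_{i+1}$. Then $\phi_i\circ w_i=\phi_{i+1}$ on
$A$. Hence, for all $a_1,a_2,a_3\in A$,
\begin{equation}\label{param}
\text{the sides of }(\phi_1(a_1),\phi_2(a_2),\phi_3(a_3))
\text{ have the models }(a_i,w_ia_{i+1}).
\end{equation}
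Every triangle in $X$ arises in this way.

\begin{lem}\label{closed}
If $X$ is a building of type $W$, then $D(X)$ is closed.
\end{lem}

\begin{proof}
For fixed $w_i$, the triples $(w_ia_{i+1}-a_i)_i$ in (\ref{param}) form a linear
image of the polyhedral cone $A^3$, which is a closed set. Its image under the
proper map $E^3\to\De^3$ is closed. As $W$ is finite, $D(X)$ is a finite union of
such images.
\end{proof}

\section{Configurations at infinity, stability and the relation to triangles}
\label{stability}

Let $Z$ be $S$ or a building. A {\em configuration of type $\tau$} is a triple of
points $\xi_i\in Z_\infty$ of types $\tau_i$. Following \cite{KLM1,KLM2}, we
associate with it two functions and a map:
$$f=\sum b_{\xi_i}:Z\to\R,\qquad \mu=\sum\<\xi_i,\cdot\>:Z_\infty\to\R,\qquad
\Phi=\Phi_3\circ\Phi_2\circ\Phi_1:Z\to Z,$$
where $\Phi_i(x)=(\xi_i)_x(1)$. The configuration is {\em semistable} if
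$\mu\le0$. By (\ref{slope}), this holds whenever $f$ is bounded below.

\subsection{The basic inequality}

\begin{lem}\label{key}
Put $M=|\xi_1|+|\xi_2|+|\xi_3|$. For all $p,x\in Z$,
$$d(p,\Phi x)^2-d(p,x)^2\le2\big(f(p)-f(x)\big)+M^2.$$
\end{lem}

\begin{proof}
The CAT(0) inequality says that $t\mapsto d(p,\xi_y(t))^2-t^2|\xi|^2$ is convex.
So its increment over $[0,1]$ is at most its slope at infinity. By (\ref{buse}),
this gives
$$d(p,\Phi_iy)^2-d(p,y)^2\le2\big(b_{\xi_i}(p)-b_{\xi_i}(y)\big)+|\xi_i|^2.$$
Take $y=\Phi_{i-1}\cdots\Phi_1x$. Then
$b_{\xi_i}(y)\ge b_{\xi_i}(x)-|\xi_i|\sum_{j<i}|\xi_j|$. Now sum over $i$.
\end{proof}

\begin{prop}\label{gauss}
1. If $\tau\in D(Z)$, there is a configuration of type $\tau$ for which $f$ is
bounded below. In particular, it is semistable.

2. Let $Z$ be $S$ or a building of type $W$. If there is a semistable
configuration of type $\tau$, then $\tau\in D(Z)$.
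\end{prop}

\begin{proof}
1. Prolong the sides of the triangle to rays $\xi_i$ which are at $x_i$ at time $0$
and at $x_{i+1}$ at time $1$. Then $\Phi x_1=x_1$, and Lemma~\ref{key} gives
$f\ge f(x_1)-M^2/2$.

2. Let $\eps>0$. First we check that there is a constant $c$ with
\begin{equation}\label{sublinear}
f(o)-f(x)\le\eps\,d(o,x)+c\qquad\text{for all }x\in Z.
\end{equation}
In a building of type $W$ the left side is $\mu(x)\le0$. In $S$, by
(\ref{slope}), every unit speed ray $\eta_o$ satisfies
$f(o)-f(\eta_o(t))<\eps t$ for some $t>0$. This persists for nearby rays and, by
convexity, for all larger $t$. So (\ref{sublinear}) follows from the compactness
of the unit sphere of $T_oS$.

For $0<s<1$, send $x$ to the point of $[o,\Phi x]$ at distance $s\,d(o,\Phi x)$
from $o$. This map is $s$-Lipschitz, so it has a fixed point $x$. Put
$\rho=d(o,x)$ and $\de=d(x,\Phi x)$. Then $d(o,\Phi x)=\rho+\de$ and
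$\de=\rho(1-s)/s$. Lemma~\ref{key} with $p=o$ gives
$$2\rho\de\le2\eps\rho+2c+M^2.$$
Thus either $\de<2\eps$ or $\rho\le(2c+M^2)/2\eps$. For $s$ close to $1$ the second
alternative also gives $\de<2\eps$. The triangle
$(x,\Phi_1x,\Phi_2\Phi_1x)$ then has side lengths $\tau_1$, $\tau_2$ and a vector
within $2\eps$ of $\tau_3$. Since $D(Z)$ is closed, it contains $\tau$.
\end{proof}

\subsection{The comparison of the three geometries}

\begin{thm}\label{same}
Let $S=G/K$ have Weyl group $W$, and let $X$ be a building whose type $\Wa$ has
linear part $W$. Then $\Sol1=D(S)=D_W$, and $D(X)=D_W$.
\end{thm}

\begin{proof}
The spaces $Z$ and $Z_\infty$ have the same cone at infinity, hence the same
semistable configurations. So Proposition~\ref{gauss} gives
$D(S)=D(S_\infty)=D_W$ and $D(X)\subset D(X_\infty)=D_W$.
Theorem~\ref{transfer} for $W\subset\Wa$ gives $D_W\subset D(X)$.

Suppose that $u_i\in Ad(K)\tau_i$ have sum zero. The rays $\exp(tu_i)o$ form a
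configuration of type $\tau$ with $\nabla f(o)=0$. Since $f$ is convex, it is
bounded below. So the configuration is semistable, and $\tau\in D(S)$.

Conversely, let $\tau\in D(S)$ and take a configuration of type $\tau$ with $f$
bounded below. For $\eps>0$ the function $f+\eps\,d(o,\cdot)$ attains its minimum
at some point $x$, and there $|\nabla f|\le\eps$. Move $x$ to $o$ by an element of
$G$. The vectors $-\nabla b_{\xi_i}(x)$ become elements of $Ad(K)\tau_i$ whose sum
has norm at most $\eps$. These orbits are compact, so $\tau\in\Sol1$.
\end{proof}

Together with (\ref{q3}), this proves $\Sol1=\Sol2\supset\Sol3$ and the first
assertion of Part 4.

\subsection{The polyhedron $D_W$}

Let $\zeta_1,\dots,\zeta_\ell$ be the unit vectors on the edges of
$\De\cap E_0^\perp$. Regard $E$ as an apartment of $S_\infty$. Let $G^0$ be the
identity component of $G$, and let $P\subset G^0$ be the minimal parabolic
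subgroup fixing $\De\subset S_\infty$. The points of $S_\infty$ of a given type
form one $G^0$-orbit. Those of type $\zeta_j$ form a compact manifold $Gr_j$, a
generalized Grassmannian. By the Bruhat decomposition it is the disjoint union of
the {\em Schubert cells} $C_\eta=P\eta$, $\eta\in W\zeta_j$. Each cell is open in
its closure. The closure carries a fundamental class modulo $2$, see \cite{DKV},
and an integral one if $\F=\C$.

\begin{thm}\label{poly}
A triple $\tau\in\De^3$ lies in $D_W$ if and only if $\tau_1+\tau_2+\tau_3$ is
orthogonal to $E_0$ and
$$\<\tau_1,\eta_1\>+\<\tau_2,\eta_2\>+\<\tau_3,\eta_3\>\le0$$
for all $j$ and all $\eta_1,\eta_2,\eta_3\in W\zeta_j$ such that
$[\ol C_{\eta_1}]\cdot[\ol C_{\eta_2}]\cdot[\ol C_{\eta_3}]=[pt]$ in
$H_*(Gr_j,\Z/2)$. If $\F=\C$, the same is true with $H_*(Gr_j,\Z)$.
\end{thm}

The proof is the Harder--Narasimhan argument of \cite{Be,KLM1}.

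\begin{proof}
A configuration of type $\tau$ has the form $\xi_i=g_i\tau_i$ with $g_i\in G^0$.
On $E_0$ we have $\mu=\<\sum\tau_i,\cdot\>$. Since $P$ fixes $\tau_i$, and since
(\ref{metric}) is lower semicontinuous in the manifold topology,
\begin{equation}\label{cell}
\<\xi_i,\cdot\>=\<\tau_i,\eta\>\ \text{ on }g_iC_\eta,\qquad
\<\xi_i,\cdot\>\ge\<\tau_i,\eta\>\ \text{ on }g_i\ol C_\eta.
\end{equation}

If $\tau\in D_W$, choose a semistable configuration. Then $\mu$ vanishes on $E_0$.
If the product of the three classes is nonzero, the sets $g_i\ol C_{\eta_i}$ have
a common point $\zeta$, and $\sum\<\tau_i,\eta_i\>\le\mu(\zeta)\le0$.

Now suppose that $\tau\notin D_W$ and $\sum\tau_i\perp E_0$. By Sard's theorem we
can choose the $g_i$ so that all triples of cells $g_iC_{\eta_i}$ meet
transversally, in every $Gr_j$. By Proposition~\ref{gauss}, $\mu$ takes a positive
value. The function $\mu$ is concave, because $-\mu$ is a sum of Busemann
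functions on $S_\infty$. On each chamber, identified with $\De$, it is one of the
finitely many linear forms $\<\sum w_i\tau_i,\cdot\>$, $w_i\in W$. Hence
$\frac12|v|^2-\mu(v)$ attains its minimum at some $v\ne0$. Moving from $v$ towards
any $\eta\in S_\infty$ and using concavity, we get
$\mu(\eta)-\mu(v)\le\<v,\eta\>-|v|^2$. The cases $\eta=0$ and $\eta=2v$ show that
$\mu(v)=|v|^2$. Therefore
$$\mu\le\<v,\cdot\>\ \text{ on }S_\infty,\quad\text{with equality at }v.$$

After translating the configuration we may assume that $v\in\De$. Write
$v=v_0+\sum c_k\zeta_k$ with $v_0\in E_0$ and $c_k\ge0$. Since $\mu(v)>0$ and
$\mu(v_0)=0$, there is a $j$ with $c_j>0$ and $\mu(\zeta_j)>0$. On $\De$ the
function $\<v,\cdot\>-\mu$ is linear and nonnegative. It vanishes at $v$, hence at
$\zeta_j$. Let $\zeta$ be any other point of $Gr_j$. In an apartment containing
$\De$ and $\zeta$, the point $\zeta$ is a $W$-translate of $\zeta_j$. So
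$\<\zeta_k,\zeta\>\le\<\zeta_k,\zeta_j\>$ for all $k$, strictly for $k=j$. Thus
$$\mu(\zeta)\le\<v,\zeta\><\<v,\zeta_j\>=\mu(\zeta_j).$$

Let $g_iC_{\eta_i}$ be the three cells containing $\zeta_j$. By (\ref{cell}),
$\mu\ge\mu(\zeta_j)$ on the intersection of their closures. This intersection is
therefore the single point $\zeta_j$, where it is transversal. So the product of
the three classes is $[pt]$, also over $\Z$ in the complex case. But
$\sum\<\tau_i,\eta_i\>=\mu(\zeta_j)>0$.
\end{proof}

This completes the proof of Part 4.

\section{Fixed vertices and the saturation factor}\label{saturation}

We prove Part 2. The idea, taken from \cite[\S7.2]{KLM3}, is to slide a triangle
to vertices of the Bruhat--Tits building $X$ and then dilate it.

Consider a triangle in $X$ with side lengths $\tau\in L^3$, written as in
(\ref{param}). Put $\la_i=w_ia_{i+1}-a_i\in W\tau_i$, and define
$g_i\in W\ltimes P^\vee$ by
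$$g_i(u)=w_i^{-1}(u+\la_i).$$
Then $g_i(a_i)=a_{i+1}$. So $g=g_3g_2g_1$ fixes $a_1$. The image of $g$ in
$P^\vee/Q^\vee$ is the class of $\tau_1+\tau_2+\tau_3$.

If $\tau\in\Sol3$, we can take $a_1=0$. Then $g\in W$, and so $\tau\in\La$. This
proves the second inclusion of Part 2.

For the first, let $\tau\in\La$ and $k_R\tau\in\Sol2=D_W$. Since $D_W$ is a cone,
$\tau\in D_W=D(X)$, so there is a triangle as above. Now $g\in\Wa$. Let
$F_i\subset A$ be the smallest face containing $a_i$. Then $g$ fixes $F_1$
pointwise, and $g_i(F_i)=F_{i+1}$ because $g_i$ permutes the walls. By
(\ref{vertex}), choose $v_1\in F_1$ with $k_Rv_1\in P^\vee$. Put $v_2=g_1(v_1)$
and $v_3=g_2(v_2)$. These points lie in $A$, and $g_3(v_3)=v_1$. By (\ref{param}),
$X$ contains a triangle whose sides have the models
$(v_i,w_iv_{i+1})=(v_i,v_i+\la_i)$.

The homothety $h(u)=k_R(u-v_1)$ sends walls to walls, so
$h\Wa h^{-1}\subset\Wa$. With its metric multiplied by $k_R$ and with the charts
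$\phi\circ h^{-1}$, the space $X$ is a building of type $h\Wa h^{-1}$. In it, the
sides of our triangle have the models $(h(v_i),h(v_i)+k_R\la_i)$.
Theorem~\ref{transfer} yields a triangle with these models in the original
building. Since $h(v_1)=0$, we conclude that
$k_R\tau\in D^0(X)\cap L^3=\Sol3$. \qed

\section{The comparison of Problem Q3 with Problems Q4 and Q2}\label{comparison}

\subsection{Every solution of Problem Q4 solves Problem Q3}

We specialize Hall--Littlewood polynomials to characters, as in \cite{Sch}. Because
of Part 5, no formula or degree bound for the structure constants is needed. For
$\la\in\De\cap L$ put
$$H_\la(t)=\sum_{w\in W}w\Big(e^\la\prod_{\al>0}
\frac{1-te^{-\al^\vee}}{1-e^{-\al^\vee}}\Big).$$
This is a polynomial in $t$ with coefficients in $\C[L]$. By Weyl's formula,
$H_\la(0)$ is the character of $V_\la$. For $\K=\Q_p$, let $c_\la$ be the
characteristic function of $K\la(\pi)K$. The Satake transform is an algebra
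homomorphism from the convolution algebra spanned by the $c_\la$ to $\C[L]$.
Macdonald's formula (\cite{Mac}, see also \cite{HKP}) says that it sends $c_\la$
to a nonzero scalar multiple of $H_\la(1/p)$.

Write $\nu^*$ for the dominant element of $-W\nu$. It labels both the inverse
double coset and the dual representation. Fix $\tau_1,\tau_2\in\De\cap L$ and let
$$N=\{\nu:(\tau_1,\tau_2,\nu^*)\in\Sol3\}.$$
By Part 5, $N$ does not depend on $\K$. For $\K=\Q_p$ it labels the finitely many
double cosets in the support of $c_{\tau_1}*c_{\tau_2}$. Hence the vectors
$$H_{\tau_1}(t)H_{\tau_2}(t)\quad\text{and}\quad H_\nu(t),\ \nu\in N,$$
are linearly dependent for $t=1/p$, for every prime $p$. Linear dependence is a
polynomial condition on $t$, so it also holds at $t=0$. The characters $H_\nu(0)$
are linearly independent. Therefore every irreducible constituent of
$V_{\tau_1}\otimes V_{\tau_2}$ has its highest weight in $N$. If $\tau\in\Sol4$,
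then $V_{\tau_3^*}$ is such a constituent, and so $\tau\in\Sol3$. This completes
the proof of Part 1. \qed

\subsection{A solution of Problem Q3 which does not solve Problem Q4}
\label{first}

From now on $R$ is $B_2$ or $G_2$. Since $-1\in W$, the length $\si$ is symmetric.
Let $\theta$ be the highest root and $\om=\theta^\vee$. For $B_2$ we take the roots
$\pm e_i$, $\pm e_1\pm e_2$, and put $\varpi=\om=(1,1)$. For $G_2$ we let $\varpi$
be the dominant long coroot, and normalize so that $|\om|^2=1$, $|\varpi|^2=3$ and
$\<\varpi,\om\>=3/2$. The entries of our triples will lie in $Q^\vee$, so the
examples apply to every group with root system $R$. The first example is that of
\cite[\S8.5]{KLM3}.

\begin{lem}\label{three}
The triple $(\varpi,\varpi,\om)$ lies in $\Sol3$ but not in $\Sol4$.
\end{lem}

\begin{proof}
Let $u$ parametrize the root subgroup of $\theta$ over $\Z$. Put $a=\varpi(\pi)$
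and $n=\theta(\varpi)\ge1$. Then $u(\pi^{n-1})\in K$, and
$$a^{-1}\cdot\big(u(\pi^{n-1})a\big)\cdot u(-\pi^{-1})=1.$$
The first two factors lie in $KaK$. The third lies in $K\om(\pi)K$, because the
matrix
$\left(\begin{smallmatrix}1&-\pi^{-1}\\0&1\end{smallmatrix}\right)\in SL(2,\K)$
has invariant factors $(1,-1)$.

For $B_2$, the representation $V_\varpi=V_\om$ is the vector representation of
$SO(5,\C)$. The constituents of its tensor square have dimensions $1,10,14$. For
$G_2$, the representation $V_\om$ has dimension $7$ and $V_\varpi$ is the adjoint
representation. The constituents of the tensor square of the latter have
dimensions $1,14,27,77,77$. In neither case does $V_\om$ occur.
\end{proof}

\subsection{A solution of Problem Q2 in $\La$ which does not solve Problem Q3}

Define $m$ and $\ga$ by the following table. The $B_2$ triple is the one in
\cite[\S6.2]{KLM3}.
$$
\begin{array}{c|c|c|c|c|c|c}
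R&m&\ga&|\varpi|^2&|\ga|^2&|\ga-(m-1)\varpi|^2&\al(\varpi),\ \al>0\\ \hline
B_2&2&(3,1)&2&10&4&0,1,1,2\\
G_2&3&4\om&3&16&4&0,1,1,2,3,3
\end{array}
$$

\begin{lem}\label{two}
The triple $(m\varpi,2\varpi,\ga)$ lies in $\Sol2\cap\La$ but not in $\Sol3$.
\end{lem}

\begin{proof}
The least angle between distinct elements of $W\varpi$ is $\pi/2$ for $B_2$ and
$\pi/3$ for $G_2$. If $\varpi'\in W\varpi$ makes this angle with $\varpi$, then
$(m-1)\varpi-\varpi'\in W(\ga-\om)$. So $((m-1)\varpi,\varpi,\ga-\om)$ are the side
lengths of a triangle in an apartment. Our triple is the sum of this one and
$(\varpi,\varpi,\om)$. By Lemma~\ref{three}, it lies in the convex cone $\Sol2$.

Suppose that it lies in $\Sol3$. Then there are $x,y\in X$ with
$$\si(o,x)=m\varpi,\qquad\si(o,y)=2\varpi,\qquad\si(x,y)=\ga.$$
Let $x(s)\in[o,x]$ and $y(s)\in[o,y]$ be the points at $\De$-length $s\varpi$ from
$o$. If $x(1)=y(1)$, the Lipschitz property of $\si(x,\cdot)$ gives
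$|\ga-(m-1)\varpi|\le d(y,y(1))=|\varpi|$, contrary to the table. So the two
segments separate at a point $z=x(t)=y(t)$ with $0\le t<1$.

Choose a chart with $\phi(t\varpi)=z$ which contains initial pieces of both
$[z,x]$ and $[z,y]$. For $s$ slightly larger than $t$, the coordinates of $x(s)$
and $y(s)$ are distinct points of $\Wa\cdot s\varpi$ close to $t\varpi$. Since
$\Wa$ is discrete, the angle $\beta=\angle_z(x,y)$ is therefore the angle between
two distinct elements of $W_t\varpi$, where $W_t$ is the linear part of the
stabilizer of $t\varpi$. This group is generated by the reflections in the roots
with $t\al(\varpi)\in\Z$. We now use the CAT(0) law of cosines:
$$|\ga|^2\ge|\varpi|^2\big((m-t)^2+(2-t)^2-2(m-t)(2-t)\cos\beta\big).$$

If $t=0$, then $\beta\ge\pi/2$ for $B_2$ and $\beta\ge\pi/3$ for $G_2$. We obtain
$10\ge16$ and $16\ge21$ respectively, which is absurd.

If $0<t<1$, then $W_t$ moves $\varpi$, so the last column of the table leaves two
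cases. In the first, $t=1/2$ and $W_t\varpi=\{\pm\varpi\}$, since the root with
$\al(\varpi)=2$ has coroot $\varpi$. Then $\beta=\pi$, so $z\in[x,y]$ and $\ga$ is
a multiple of $\varpi$, which is false. In the second, $R=G_2$ and
$t\in\{1/3,2/3\}$. Then $W_t$ is generated by the reflections in the long roots,
and $W_t\varpi$ consists of three vectors at mutual angles $2\pi/3$. We obtain
$16\ge3(4+1+2)$, which is again absurd.
\end{proof}

Lemmas~\ref{three} and~\ref{two} prove Part 3. This completes the proof of the
Main Theorem.

\begin{rem}\label{correction}
In \cite[\S8.7]{KLM3} it is stated, without a detailed proof, that the $G_2$ triple
$(2\varpi,2\varpi,\varpi+2\om)$ does not solve {\bf Q3}. However, this triple is
the sum of $(\varpi,\varpi,\varpi)$ and $(\varpi,\varpi,2\om)$. Both solve
{\bf Q4}: they correspond to the constituents of dimensions $14$ and $27$ in
section~\ref{first}. Since $\Sol4$ is closed under addition, the triple solves
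{\bf Q4}, and hence {\bf Q3}. By Lemma~\ref{two}, the statement of the Main Theorem
is unaffected.
\end{rem}

\end{document}
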